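\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\gen}{\langle N\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\title[Nearly Maximal Gonality]{Curves of Nearly Maximal Geometric Gonality
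over a Fixed Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field, the largest gonality of a curve of genus
$g$ is $\lfloor (g+3)/2\rfloor$, and a general curve attains it. A fixed finite
field carries only finitely many curves of each genus, and they need not include
a general one. We prove that the bound is nevertheless almost attained over
every large prime field. There is an absolute constant $c$ such that, for each
prime $p$ and all sufficiently large $g$, some curve over $\FF_p$ of genus at
most $g$ has geometric gonality at least $(1/2-c/\log p)\,g$. The curves are
found on a blown-up K3 surface that contains a nef curve of genus~$2$, no
multiple of which moves.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

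Let $C$ be a smooth projective geometrically connected curve of genus $g$ over a
field. The least degree of a nonconstant rational function on $C$ is its
\emph{gonality}. The gonality over the algebraic closure, which can only be
smaller, is its \emph{geometric gonality}. Brill--Noether theory bounds the
latter by $\lfloor (g+3)/2\rfloor$ \cite{KL}, with equality for a general curve.

Faber, Grantham, and Howe \cite{FGH} proved that over a finite field the gonality
is at most $g$ once $g\ge5$, and they asked whether this is sharp. We approach
the problem of the maximum gonality from below. The difficulty appears when the
field $\FF_q$ is fixed and the genus grows. The moduli space has only finitely
many $\FF_q$-points, and nothing obvious prevents all of them from lying in the
locus of curves with small gonality.

The standard lower bound for the gonality is $\#C(\FF_Q)/(Q+1)$, where $Q$ is a
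power of $q$. It is linear in $g$ for curves with many points. By the
Drinfeld--Vl\u{a}du\c{t} bound \cite{TVN}, however, it yields at most
$(\sqrt Q-1)g/(Q+1)+o(g)$, and this coefficient is less than both $0.21$ and
$q^{-1/2}$. The growth of geometric gonality in families of modular curves is
studied in \cite{Poonen,CT}. Over $\QQ$ there are explicit Brill--Noether general
curves of every genus \cite{ABFS}, but their construction needs a point of large
order on an elliptic curve, so over a given finite field it stops after finitely
many genera. Our main result comes arbitrarily close to the coefficient $1/2$
over a fixed prime field.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. For every prime
$p$ and every $g\ge g_0(p)$, there is a curve over $\FF_p$ of genus at most $g$
whose geometric gonality is at least
\[
\left(\frac12-\frac{c}{\log p}\right)g .
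\]
\end{theorem}

Together with the Brill--Noether bound, this determines the maximum geometric
gonality up to an error that disappears as $p$ grows.

\begin{corollary}
Let $q$ be a power of $p$, and let $\Gamma_q(g)$ be the largest geometric
gonality of a curve of genus at most $g$ over $\FF_q$. Then
\[
\frac12-\frac{c}{\log p}\le\liminf_{g\to\infty}\frac{\Gamma_q(g)}{g}
\le\limsup_{g\to\infty}\frac{\Gamma_q(g)}{g}\le\frac12 .
\]
In particular, if the bound of \cite{FGH} can be improved to $\gamma g+o(g)$ over
$\FF_q$, then $\gamma\ge 1/2-c/\log p$. \qed
\end{corollary}

The theorem is empty for small $p$, and it gives no upper bound for the gonality
over $\FF_q$ itself. The following therefore remains open.

\begin{question}
Fix $q$. Is the largest gonality of a curve of genus $g$ over $\FF_q$ equal to
$g/2+o(g)$?
\end{question}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
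\item Construct a surface $S$ over $\FF_p$ containing a curve $M$ of genus~$2$
  with $M^2=0$, such that no multiple of $M$ moves and every divisor has even
  degree on $M$. For a suitable curve $R$, the system $|R+aM|$ has dimension $a$
  and arithmetic genus $3a$.
\item Attach a rank-$2$ sheaf on $S$ to a pencil of degree $d$ on a member of
  $|R+aM|$. Its normalized second Chern class, or \emph{charge}, is $d-a$.
\item Show that in any large family of such sheaves one can lower the charge by
  $1$ at the cost of $2$ dimensions, with rare exceptions. Thus the members with
  a pencil of degree $d$ form a family of dimension not much more than $2(d-a)$,
  which is the Brill--Noether prediction.
\item Show that this family has degree $e^{O(a)}$. When $d$ is slightly below
  $3a/2$, it then misses most $\FF_p$-points of $|R+aM|$.
\end{enumerate}
Sections~\ref{sec:curve} and~\ref{sec:surface} carry out the first step. The next
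two occupy Sections~\ref{sec:bundles}--\ref{sec:dimension}, and the last is in
Section~\ref{sec:count}. Much of the work in the third step is needed only because
the normal bundle of $M$ has finite order, as it must over a finite field.

\begin{remark}
Several ideas are borrowed. The mechanism that keeps $M$ from moving is due to
Totaro \cite{Totaro}, who used a genus-$2$ curve with normal bundle of order $p$
to produce nef line bundles over $\overline{\FF}_p$ that are not semiample. The
systems $|R+aM|$ imitate the Du Val curves of \cite{ABFS}, where the role of $M$
is played by an elliptic curve. The passage from pencils to sheaves is
Lazarsfeld's \cite{Laz}. Forcing a complete family of sheaves to become unstable
along a curve, and then modifying it there, is a technique of O'Grady \cite{OG}.
\end{remark}

From now on $p$ is a sufficiently large prime and $k=\overline{\FF}_p$. Constants
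implied by $O(\cdot)$ are absolute, while those in $O_S(\cdot)$ may depend on $p$
and $S$. We write line bundles additively or multiplicatively as convenient.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A curve of genus 2}\label{sec:curve}

In this section we choose $M$ and its future normal bundle $N$. The following
count will be used repeatedly.

\begin{lemma}\label{lem:sidon}
Let $(J,\Theta)$ be a simple principally polarized abelian surface over $k$, and
let $N\in J$ have order $p$. An effective divisor $D$ with $D\cdot\Theta=O(1)$
contains $O(\sqrt p)$ points of any coset of $\gen$.
\end{lemma}

\begin{proof}
We may assume $D$ is irreducible. It is then ample with $D^2=O(1)$, so no
translation of order $p$ preserves it. Each nonzero element of $\gen$ is thus a
difference of two points of $D$ in at most $D^2$ ways. If $D$ contains $n$ points
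of the coset, then $n(n-1)\le pD^2$.
\end{proof}

\begin{proposition}\label{prop:curve}
There is an ordinary curve $M$ of genus~$2$ over $\FF_p$ whose Jacobian $J$ is
absolutely simple and has $p(p+1)$ rational points, and there is $N\in J(\FF_p)$
of order $p$, such that\textup{:}
\begin{enumerate}
\item[(a)] Frobenius $H^1(N^{-1})\to H^1(N^{-p})\cong H^1(\OO_M)$ is
  injective\textup{;}
\item[(b)] the divisor in $|K_M-N|$ consists of two distinct non-Weierstrass
  points.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomial $T^4+T^3-2T^2+pT+p^2$ is an ordinary Weil polynomial with value
$p(p+1)$ at $T=1$. It is irreducible because $8p+9$ is not a square. A simple
ordinary surface with Weil polynomial $T^4+a_1T^3+a_2T^2+\cdots$ is absolutely
simple unless $a_1^2\in\{0,\,p+a_2,\,2a_2,\,3a_2-3p\}$ \cite[Thm.~6]{HZ}, and an
absolutely simple ordinary surface is isogenous to a Jacobian (\cite{Howe}; see
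\cite[\S1]{HZ}). This gives $M$.

Let $D$ be a rational divisor whose class has order $p$, and write
$pD=\operatorname{div}s$. Then $\omega=ds/s$ is a nonzero regular differential.
Choose $x$ so that $\omega,x\omega$ is a basis of $H^0(K_M)$, and write
$x=\sum_{i=0}^{p-1}g_i^ps^i$. The Cartier operator sends $s^{-i}x\omega$ to
$g_i\omega$. Since $h^1(N^{-1})=1$, Serre duality shows that $N=\OO(iD)$
satisfies (a) whenever $i\ne0$ and $g_i\ne0$.

The terms $g_i^ps^i$ are eigenvectors of the derivation
$\partial\colon f\mapsto df/\omega$. At a zero of $\omega$ of order $e\le2$, the
function $\partial^jx$ has a pole of order $e+(e+1)j$, as long as this number is
less than $p$. These functions are linearly independent, so at least $p/3-1$ of
the $g_i$ are nonzero. By Lemma~\ref{lem:sidon}, condition (b) excludes only
$O(\sqrt p)$ values of $i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

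\section{The surface}\label{sec:surface}

Suppose that $M$ lies on a smooth surface $S$ with normal bundle $N$. Put
$\OO_i=\OO_S(iM)$ and $\OO_\infty=\bigcup_i\OO_i$, so that
$\OO_i/\OO_{i-1}=N^i$. Lift a generator of $N^p$ to local sections
$\varphi_\alpha$ of $\OO_p$. The cocycle $\varphi_\alpha/\varphi_\beta-1$ defines
a class
\[
v\in H^1(M,N^{-1}).
\]
The aim of this section is the following result.

\begin{theorem}\label{thm:surface}
There is a surface $S$ over $\FF_p$, the blow-up at one point of a K3 surface of
geometric Picard number~$2$, that contains $M$ with normal bundle $N$ and a smooth
rational curve $R$, such that\textup{:}
\begin{enumerate}
\item[(a)] $K_S\cdot M=R\cdot M=2$, $K_S\cdot R=0$, and every divisor on $S_k$ has
  even degree on $M$\textup{;}
\item[(b)] if $r=R|_M$, then no class in $r+\gen$ is of the form $2P$ with
  $P\in M(k)$\textup{;} in particular, none is canonical\textup{;}
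\item[(c)] $v\neq0$.
\end{enumerate}
\end{theorem}

We need a lemma on Picard numbers. Let $f(x_0,x_1,x_2)$ define a plane quartic
$\overline M$ whose only singularity is a node $o$. Suppose that
$f=q_1q_2+\ell g_3$, where the $q_i$ are quadrics and the line $\ell=0$ meets
$\overline M$ in four distinct points. Extend the $q_i$ to quadrics
$Q_i(x_0,\dots,x_3)$ that cut out smooth transverse conics $R_i$ in the plane
$\ell=0$ of $\PP^3$. For a quadric $g$, define
\[
X_g\colon\quad Q_1Q_2+\ell\,(g_3+x_3g)=0 .
\]

\begin{lemma}\label{lem:picard}
There is an absolute constant $c_0>0$ such that, for any such data over $\FF_p$,
the surface $X_g$ is smooth of geometric Picard number~$2$ for a proportion at
least $c_0$ of the quadrics $g$ over $\FF_p$.
\end{lemma}

\begin{proof}
First take the data over $\mathbb C$. Let $H$ be the hyperplane class, and let
$\Lambda\subset H^2(X_g,\QQ)$ be the orthogonal complement of $H$ and $R_1$. It
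has signature $(2,18)$. We claim that the monodromy group is Zariski dense in
$\mathrm O(\Lambda)$.

On the base curve $\overline M\cup R_1\cup R_2$, the surface $X_g$ can be singular
only at $o$ or at the four points of $R_1\cap R_2$. Each of these defines a
hyperplane of quadrics $g$. Transversally to such a hyperplane the family is
locally $z_1z_2+z_3^2+tz_3=0$, so the local monodromy is the square of a
reflection, hence trivial. The rest of the discriminant comes from singular points
with $\ell x_3\ne0$. It is irreducible and its general member has a single node.
So the monodromy group is generated by the reflections in one orbit of vanishing
cycles.

Over $\{\ell x_3\ne0\}$ the total space of the family is an affine bundle. By the
theorem of the fixed part \cite[Thm.~4.1.1]{HodgeII}, the invariant classes are
therefore spanned by the components of the base curve. Hence the vanishing cycles
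span $\Lambda$. A reflection group of this kind is absolutely irreducible, and it
is either finite or Zariski dense \cite[\S4.4]{WeilII}. It is not finite, because
the form is indefinite. This proves the claim.

The $3$-adic closure $G$ of the monodromy group is thus open in
$\mathrm O(\Lambda\otimes\QQ_3)$ and meets both components. Only finitely many
roots of unity have degree at most $20$ over $\QQ_3$. So each coset of $G$ contains
a nonempty open set of elements with no root of unity as an eigenvalue. If
Frobenius is such an element, the geometric Picard number is $2$.

The data are parametrized by a scheme of finite type over $\ZZ$. Let $Y$ be an
integral subscheme dominating $\operatorname{Spec}\ZZ$, and take $G$ for its
geometric generic point. The arithmetic monodromy group over $Y$ is a finite union
of cosets of $G$, so the open sets above can be defined at one finite level. After
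shrinking $Y$, every fiber has the same geometric monodromy at that level. The
Lang--Weil estimate, applied to the twists of the corresponding finite cover, then
gives the lemma uniformly for the points of $Y$. Noetherian induction finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The system $|2K_M-N|$ maps $M$ onto a quartic $\overline M$ with equation
$f=\alpha x_2^2+\beta x_2+\gamma$, where $\alpha,\beta,\gamma$ are forms in
$x_0,x_1$. It identifies the two points in Proposition~\ref{prop:curve}(b) to a
node $o=(0:0:1)$. Let $X\colon f+x_3h=0$ be any smooth quartic surface with this
plane section, and let $S$ be its blow-up at $o$. The exceptional curve is $K_S$,
and the proper transform of $\overline M$ is $M=H-2K_S$. Its normal bundle is
$(2K_M-N)-2(K_M-N)=N$.

We compute $v$ in terms of the cubic $h$. Local retractions
$\pi_\alpha\colon 2M\to M$ differ by a class $e\in H^1(T_M\otimes N^{-1})$. Let
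$w_\alpha$ be local equations of $M$, and write
$(w_\alpha/w_\beta)^p=s_\alpha/s_\beta$ on $M$. A $p$th power on $2M$ is a pullback
under every retraction. Taking $\varphi_\alpha=\pi_\alpha^*(s_\alpha)/w_\alpha^p$,
we get $v=\pm e\cdot\omega$, where $\omega=\dlog s_\alpha$ is a nonzero regular
differential.

The hyperelliptic map $x_0/x_1$ extends to $2M$, and away from the Weierstrass
points there is a unique retraction preserving it. At a Weierstrass point $P$, the
function $u=2\alpha x_2+\beta$ is a local parameter, $\alpha(P)\ne0$, and
$u^2=\beta^2-4\alpha\gamma-4\alpha x_3h$. The retractions preserving $x_0/x_1$ and
$u$ therefore differ by a vector field with at most a simple pole at $P$, whose
residue is a fixed nonzero multiple of $h(P)$. Pairing with a generator
$\omega'$ of $H^0(K_M+N)$ gives
\[
\langle v,\omega'\rangle=\sum_Pc_P\,h(P),
\]
where $c_P\neq0$ unless $\omega\omega'$ vanishes at $P$. Cubics separate the six
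Weierstrass points, so this is a nonzero linear form in $h|_{x_3=0}$. The lines
$\ell$ for which it vanishes on all multiples of $\ell$ form at most a pencil.

As $\#J(\FF_p)$ is even, at least $p(p+1)/2-p$ classes $r\in\Pic^2(M)(\FF_p)$ lie
neither in $2\Pic^1(M)(\FF_p)$ nor in $K_M+\gen$. These satisfy (b): a rational
noncanonical class $2P$ has $P$ rational, and $\gen\subset2J(\FF_p)$. The divisor
in $|r|$ spans a line $\ell$. After discarding $O(p)$ classes, $\ell$ meets
$\overline M$ in four distinct points and is not in the pencil above. Write
$f=q_1q_2+\ell g_3$, with $q_1$ cutting out this divisor on $\ell$, and choose
$Q_1,Q_2$. For $X=X_g$, the class $v$ is a nonconstant affine-linear function of
$g$. By Lemma~\ref{lem:picard} we can choose $g$ so that $v\ne0$ and $X_g$ is smooth
of geometric Picard number~$2$.

Put $R=R_1$. The lattice spanned by $H$ and $R$ has determinant $-12$, and no even
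lattice of rank~$2$ has determinant $-3$. So $H$, $R$, and $K_S$ generate
$\Pic S_k$, which proves (a).
\end{proof}

We fix $S$ for the rest of the paper. The next lemma is Totaro's argument
\cite{Totaro}, in the form we need. For a nonzero multiple $i$ of $p$, let $e(i)$
be the largest power of $p$ dividing $i/p$. The functions $\varphi_\alpha^{i/p}$
define a section $\phi_i$ of $\OO_\infty/\OO_{i-e(i)}$. Put $\phi_0=1$ and
$e(0)=\infty$.

\begin{lemma}\label{lem:functions}
The $\phi_i$ with $i-e(i)\le\rho<i$ form a basis of $H^0(\OO_\infty/\OO_\rho)$. The
coboundary of $\phi_i$ in $H^1(N^\rho)$ is nonzero exactly when $\rho=i-e(i)$.
\end{lemma}

\begin{proof}
If $e(i)=p^s$, the coboundary of $\phi_i$ in $H^1(N^{i-e(i)})$ is a nonzero multiple
of the $s$th Frobenius image of $v$. This is nonzero by
Proposition~\ref{prop:curve}(a) and because $M$ is ordinary. The integers $i-e(i)$
are distinct, since $i-e(i)$ has $p$-adic valuation $s$. Now expand a given section
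from the highest pole downward. As $H^0(N^j)=0$ for $p\nmid j$, only the $\phi_i$
occur. A term with $i-e(i)>\rho$ cannot occur, because no other term could cancel
its coboundary.
\end{proof}

\begin{corollary}\label{cor:nopencil}
If $D\cdot M\le0$, then $h^0(D)\le1$. The irreducible curves disjoint from $M$ have
negative definite intersection matrix.
\end{corollary}

\begin{proof}
The lemma gives $h^0(jM)=1$ for all $j\ge0$. By the Hodge index theorem, an
effective divisor $D'$ with $D'\cdot M=0$ and $D'^2\ge0$ is numerically proportional
to $M$. Numerical and linear equivalence agree on $S$, so $D'$ is a multiple of
$M$. Apply this to the moving part of $|D|$, and to effective divisors disjoint
from $M$.
\end{proof}

Put $C_a=R+aM$. Then $C_a^2=4a-2$ and $K_S\cdot C_a=2a$, so the arithmetic genus is
$3a$. For $a\ge1$, both $C_a$ and $K_S+C_a$ are nef. Riemann--Roch gives
$h^0(C_a)\ge a+1$, and $h^0(C_a|_M)=1$. Hence $h^0(C_a)=a+1$, and $|C_{a-1}|+M$ is
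a hyperplane in $|C_a|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bundles on the curve of genus 2}\label{sec:bundles}

Here we collect facts about rank-$2$ bundles on $M$ and prove a nonvanishing
result, Proposition~\ref{prop:link}. In this section $K=K_M$, and all
determinants $\delta$ lie in $r+\gen$. We write $V(i)=V\otimes N^i$.

For a semistable bundle $V$ of determinant $\delta$, let
$\Theta_V=\{\xi\in J:H^0(V\otimes\xi)\ne0\}$. By Narasimhan and Ramanan
(\cite{NR}; see \cite[\S2]{Duc} for odd characteristic), $V\mapsto\Theta_V$
identifies the moduli space of S-equivalence classes with a complete linear system
$\PP^3$ of numerical class $2\Theta$. This system embeds the quotient of $J$ by
$\xi\mapsto K-\delta-\xi$. The strictly semistable classes form a Kummer quartic,
and their divisors are the sums of two translates of $\Theta$. As $J$ is simple,
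every curve on it has $\Theta$-degree at least $2$, with equality only for
translates of $\Theta$. So the quartic contains no line, and $\Theta_V$ is
irreducible for stable $V$.

Say that $V$ \emph{has twist $i$} if $H^0(V(i))\ne0$. There are then nonzero maps
\[
\sigma_i\colon N^{-i}\to V,\qquad \sigma_i^*\colon V\to K(-i).
\]
The classes with twist $i$ form a plane $\Pi_i$. Since $\delta\notin K+\gen$, the
planes $\Pi_i$ for $i\in\ZZ/p\ZZ$ are distinct, and the linear system separates
tangent vectors at the points of $\gen$. If $h^0(V(i))\ge2$, then $V(i)$ is
S-equivalent to $\OO(P_1)\oplus\OO(P_2)$, where $P_1+P_2\in|\det V(i)|$.

Let $0\to\OO\to\cU\to N\to0$ be the nonsplit extension.

\begin{lemma}\label{lem:stable}
Let $V$ be stable. If $V$ has twists $i$ and $j$, then $\sigma_j^*\sigma_i\ne0$. If
$V$ has twists $i$ and $i-1$, then $\sigma_i$ does not extend to a map
$\cU\to V(i)$.
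\end{lemma}

\begin{proof}
By stability $\sigma_j^*$ is surjective. Its kernel has degree $0$ and is not in
$\gen$, which gives the first claim. The obstruction to extending $\sigma_i$ is
$v\sigma_i\in H^1(V(i-1))$. It is nonzero because $v$ pairs nontrivially with
$\sigma_{i-1}^*\sigma_i\in H^0(K+N)$.
\end{proof}

Thus for stable $V'\in\Pi_0$ there are nonzero maps
\[
\Phi\colon\cU\to V',\qquad \Psi\colon V'\to\cU\otimes K(-1),
\]
unique up to scalars, and $\Psi$ spans the dual of $\Ext^1(\cU,V'(1))$. If
$V'\notin\Pi_{-1}$, then $\Phi$ is injective and extends $\sigma_0$; otherwise it
is induced by $\sigma_{-1}$. If $V'\notin\Pi_1$, then $\Psi$ is injective and lifts
$\sigma_0^*$; otherwise it is induced by $\sigma_1^*$.

A \emph{link} from a semistable bundle $V$ to $V'$ is one of the following
structures. Each determines a class $\nu\in\Ext^1(V',V'(1))$ up to a scalar.
\begin{enumerate}
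\item[(I)] Extensions $0\to B\to V\to A\to0$ and $0\to B(-1)\to V'\to A\to0$ with
  $\deg B=0$ and classes $\epsilon,\epsilon'$. Here $\nu$ is the image of
  $\epsilon$.
\item[(II)] A bundle $F$ of degree~$1$ and a point $P$ such that $V$ and $V'$ are
  distinct sheaves between $F$ and $F(P)$. Here $\nu$ is given by a simple pole at
  $P$, whose residue is a nonzero nilpotent endomorphism of $V'_P$ killing the
  image of $F$. For this type we require $V$ to be stable.
\end{enumerate}

Call $\delta$ \emph{exceptional} if $\Pi_{-1},\Pi_0,\Pi_1$ contain a common line.
There are only $O(\sqrt p)$ exceptional $\delta$. Indeed, on writing
$\delta=K+2\xi$, the condition says that $\xi-N,\xi,\xi+N$ have collinear images
under $|2\Theta|$. This fails for general $\xi$, as one sees from sums of two
translates of $\Theta$ that each contain just one of the three points. So a
$3\times3$ minor confines $\xi$ to a divisor of class $6\Theta$, and
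Lemma~\ref{lem:sidon} applies.

Only finitely many strictly semistable classes have isomorphic factors or satisfy
$\sum_{i\bmod p}h^0(V(i))\ge2$. Let $\cF$ be the finite set of classes that share a
factor with one of these, up to tensoring by $\gen$.

\begin{proposition}\label{prop:link}
Suppose $\delta$ is not exceptional. Over an algebraically closed extension of $k$,
consider a link from $V$ to $V'$, where the class of $V$ is a $k$-point outside
$\cF$ and the class of $V'$ is a generic point of $\Pi_0$ over $k$. Then
$\nu\Phi\ne0$ in $\Ext^1(\cU,V'(1))$.
\end{proposition}

\begin{proof}
The class of $V$ contains only finitely many bundles, so $V$ is defined over $k$.
We may write $V'$ as a generic extension of $\delta$ by $\OO$. The image of
$H^0(\delta)\to H^1(\OO)$ is then a generic line. Its annihilator is spanned by
$\omega(V')=\sigma_0^*\sigma_0$, so $\omega(V')$ is a generic point of
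$\PP H^0(K)$. Suppose that $\nu\Phi=0$.

\smallskip\noindent\emph{Type \textup{I}, with $B$ defined over $k$.} The plane of
divisors through $B^{-1}(1)$ is then $\Pi_0$. So either $B(-1)=\OO$ or $A=K$. In
both cases $\epsilon$ is defined over $k$ up to a scalar, since $V\notin\cF$.

If $B(-1)=\OO$, then $\Phi$ induces a generator $a$ of $H^0(A(-1))$. The equation
$\nu\Phi=0$ says that $\epsilon a\in H^1(\OO)$ lies on the generic line above. So
$\epsilon a=0$ and $h^0(V(-1))=2$. If $A=K$, then $\Psi$ induces a generator $b$ of
$H^0(K-B)$, and the equation says that $\epsilon$ annihilates $\omega(V')b$. So it
annihilates $H^0(K)b$, and $h^0(V)=2$. Either conclusion contradicts $V\notin\cF$.

\smallskip\noindent\emph{Type \textup{I}, with $B$ not defined over $k$.} Now
$B^{-1}$ is a generic point of a component of $\Theta_V$. All the spaces
$H^0(A(i))$ and $H^1(B(i))$ have dimension $1$. In bases adapted to the filtration
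of $\cU$, the maps
\[
\epsilon\colon\Hom(\cU,A)\to\Ext^1(\cU,B),\qquad
\epsilon'\colon\Hom(\cU,A(i))\to\Ext^1(\cU,B(i-1))
\]
have matrices
\[
\begin{pmatrix}\theta_{-1}&\eta\\0&\theta_0\end{pmatrix},\qquad
\begin{pmatrix}\theta'_{i-1}&\eta'_i\\0&\theta'_i\end{pmatrix}.
\]
Here $\theta_i=0$ if and only if $V$ has twist $i$, and likewise for $\theta_i'$
and $V'$. The primed entries are linear forms in $\epsilon'$. The unprimed entries
may be taken algebraic over $k(B)$, and $\epsilon'$ is a generic point over $k(B)$
of the projective line $\theta'_0=0$. The image of $\Phi$ in $\Hom(\cU,A)$ is
$(-\eta_0',\theta'_{-1})$. The equation $\nu\Phi=0$ says that $\epsilon$ sends it to
a multiple of $(\eta_1',\theta_1')$. Hence, identically on the line,
\begin{equation}\label{eq:poles}
\eta=\theta_{-1}\frac{\eta'_0}{\theta'_{-1}}+\theta_0\frac{\eta'_1}{\theta'_1}.
\end{equation}

Let $V'_\pm$ be the extension at the zero of $\theta'_{\pm1}$. Its class is not
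defined over $k$. For otherwise $\Theta_{V'_\pm}$ would contain a component of
$\Theta_V+N$. If $V$ is strictly semistable, this forces $V\in\cF$. If $V$ is
stable, the two divisors coincide, and their two symmetries compose to the
translation by $N$, which is impossible. So $V'_\pm$ is a generic point of the line
$\Pi_0\cap\Pi_{\pm1}$. In particular $V'_+$ and $V'_-$ are stable and distinct. By
Lemma~\ref{lem:stable}, the two fractions in \eqref{eq:poles} have poles, and at
different points. Therefore $\theta_{-1}=\theta_0=\eta=0$. By the same lemma $V$ is
not stable. As it has two twists, $V\in\cF$.

\smallskip\noindent\emph{Type \textup{II}.} The pairing of $\nu\Phi$ with $\Psi$ is
$\operatorname{tr}(\Psi n\Phi)$ at $P$, where $n$ is the nilpotent residue. For the
maps attached to $V'$, we have $n\sigma_i=0$ if and only if $\sigma_i$ factors
through $F$, and $\sigma_i^*n=0$ if and only if $\sigma_i^*$ extends to $F(P)$. A
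twist $i$ of $V'$ is also a twist of $V$ exactly when one of these holds. (If
$\sigma_i$ does not factor through $F$ and $V$ has twist $i$, then $F(P)(i)$ has
two sections, and so has nonzero $H^1$.)

Suppose first that $V\in\Pi_0$. Then $n\sigma_0=0$ or $\sigma_0^*n=0$, and the
vanishing of the trace leaves three possibilities. If both hold, then
$\omega(V')=\omega(V)$ is not generic. Otherwise $\Phi$ factors through $F$, or
$\Psi$ extends to $F(P)$. That is,
\[
\cU\subset F\subset V\qquad\text{or}\qquad V\subset F(P)\subset\cU\otimes K(-1).
\]
The outer inclusions are unique up to scalars. By Theorem~\ref{thm:surface}(b),
their cokernels are supported at two distinct points. So $F$ and $P$ are defined
over $k$, and $V'$ lies on a curve defined over $k$. This is a contradiction.

Suppose now that $V\notin\Pi_0$. Each pair $(P,F)\in\PP(V)$ determines a unique
linked $V'\in\Pi_0$. The resulting morphism $\PP(V)\to\Pi_0$ is surjective, and our
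link is its generic point. So the trace vanishes at every point where $V'$ is
stable. For stable $V'$, the trace is $\sigma_0^*n\sigma_{-1}$ on
$\Pi_{-1}\smallsetminus\Pi_1$ and $\sigma_1^*n\sigma_0$ on
$\Pi_1\smallsetminus\Pi_{-1}$. As $V\notin\Pi_0$, it follows that
$V\in\Pi_{-1}\cap\Pi_1$.

Finally, take $P$ general, and choose $F$ so that the map $\sigma_1$ of $V$ factors
through it. Then $V'\in\Pi_0\cap\Pi_1$. The sections $\sigma_1\wedge\sigma_{-1}$,
$\sigma_{-1}^*\sigma_1$, and $\sigma_1^*\sigma_1$ attached to $V$ do not vanish at
$P$. Hence $V'\notin\Pi_{-1}$ and $\sigma_1^*n\ne0$. Moreover $V'$ is stable.
Otherwise, since the line $\Pi_0\cap\Pi_1$ has only finitely many strictly
semistable points, some fixed $L$ of degree~$1$ would satisfy $L(-P)\subset V$ for
infinitely many $P$, and $\Theta_V$ would be reducible. So the trace
$\sigma_1^*n\sigma_0$ is nonzero, a contradiction.
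\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pairs and their limits}\label{sec:pairs}

We now set up the objects on which the induction in Section~\ref{sec:dimension} is
performed. They are defined over extension fields of $k$, and their properties are
understood geometrically.

\subsection{Admissible sheaves}

A torsion-free sheaf $E$ of rank~$2$ on $S$ is \emph{admissible} if $c_1(E)=R+nM$
for some $n$, and every subsheaf of rank~$1$ has degree at most $0$ on $M$. Its
\emph{charge} is
\[
\kappa(E)=c_2(E)-n .
\]
The discriminant $4c_2-c_1^2$ equals $4\kappa+2$, so twisting by $M$ preserves the
charge.

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item[(a)] Given $\kappa$, there is an ample class $\cA$ such that, for sheaves with
  the above Chern classes, admissibility is equivalent to slope semistability with
  respect to $\cA$.
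\item[(b)] Every admissible sheaf has $\kappa\ge-O_S(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a saturated subsheaf $L$ of rank~$1$, put $\xi=2c_1(L)-c_1(E)$. Then
$\xi^2\ge-4\kappa-2$, and $\xi\cdot M\equiv2\pmod4$ by
Theorem~\ref{thm:surface}(a). Fix an ample class $\cA_0$. If
$\xi\cdot(\cA_0+\tau M)=0$ with $\tau>0$, the Hodge index theorem gives
$-\xi^2\ge2\tau/(\cA_0\cdot M)$. So for large $\tau$, the numbers $\xi\cdot M$ and
$\xi\cdot(\cA_0+\tau M)$ have the same sign.

(b) We may assume that $E$ is locally free and $n\in\{0,1\}$. Its Euler
characteristic is $3-\kappa$. So if $\kappa\le2$, one of $E$ and
$E^\vee\otimes K_S$ has a nonzero section. By admissibility, the divisor $D$ along
which this section vanishes has $D\cdot M=0$. The Chern classes of that bundle
satisfy $c_2\ge D\cdot c_1-D^2$, which is bounded below by
Corollary~\ref{cor:nopencil}.
\end{proof}

An admissible sheaf is \emph{minimal} if it is locally free and $E|_M$ is
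semistable. Every admissible sheaf has a \emph{minimal model}, obtained as follows.
First pass to $E^{\vee\vee}$, which lowers the charge by the length of
$E^{\vee\vee}/E$. Then, as long as $E|_M$ has a subbundle $A$ of degree at least
$2$, replace $E$ by the kernel of $E\to E|_M/A$. This lowers the charge by
$\deg A-1$, so the process stops.

\subsection{Pairs}

A \emph{pair} consists of an admissible sheaf $E$ and a $2$-dimensional space
$W\subset H^0(E\otimes\OO_\infty)$. By Corollary~\ref{cor:nopencil}, $W$ does not
lie in a subsheaf of rank~$1$. Its \emph{determinant} is therefore a nonzero section
of $\OO(R)\otimes\OO_\infty$, defined up to a scalar. Passing to the minimal model
does not change it. The \emph{order} of the pair is the least $a$ for which the
determinant lies in $H^0(C_a)$.

For $x\in n/2+\ZZ$, let $E_x$ be the twist of $E$ with determinant $C_{2x}$. The
\emph{level} of a section is the least $x$ such that it lies in $E_x$ at the generic
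point of $M$. Each elementary modification above changes levels by $\pm1/2$.

For a minimal pair, choose a basis $s_1,s_2$ of $W$ in which $s_2$ has least
possible level. Let $x$ and $y\ge x$ be the levels of $s_2$ and $s_1$. Let $\rho$ be
the least integer for which there is
\[
\chi=\sum_ic_i\phi_i\in H^0(\OO_\infty/\OO_\rho)
\quad\text{with}\quad s_1-\chi s_2\in E_{x+\rho}\ \text{ locally along }M .
\]
Taking the wedge product with $s_2$ shows that $\rho$ exists and that
\begin{equation}\label{eq:range}
0\le a\le2x+\rho\le x+y\le2y .
\end{equation}
The section $\chi$ is unique. For $i\ne0$, the vanishing of $c_i$ does not depend on
the basis. If $\chi\neq0$, then $y-x$ is a positive multiple of $p$.

Let $\iota$ be the transcendence degree over $k$ of the class of $V=E_x|_M$. As
$V\in\Pi_0$, we have $\iota\le2$. One expects the second section to impose a second
condition on $V$. The next lemma says when it can fail to do so.

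\begin{lemma}\label{lem:iota}
If $\iota=2$, then $i=\rho+1$ is a multiple of $p$ with $e(i)=1$ and $c_i\neq0$, and
$a=2x+\rho$.
\end{lemma}

\begin{proof}
The bundle $V$ is generic in $\Pi_0$. So it is stable, its only twist is $0$, and
$s_2|_M$ vanishes nowhere. The leading terms of $s_2$ and $s_1-\chi s_2$ are
generically independent, or else $\rho$ could be lowered. Hence $a=2x+\rho$. They
define an injection $G\to V$, where $G$ is the extension of $N^{-\rho}$ by $\OO$
given by the coboundary of $\chi$. If $G$ were split, then $V$ would have a second
twist or a second section. So Lemma~\ref{lem:functions} gives $\rho=i-e(i)$ for some
$i$ with $c_i\ne0$. If $e(i)>1$, then $G$ is a nonsplit self-extension of $\OO$
defined over $k$. The divisor $\Theta_V$ then contains the corresponding tangent
vector at the origin, so $V$ lies on a line defined over $k$. Hence $e(i)=1$.
\end{proof}

\subsection{Degenerations}

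Let $\oo\supset k$ be a discrete valuation ring with uniformizer $t$, and consider a
minimal pair over its fraction field. Langton's theorem \cite{Langton} extends a
slope semistable sheaf to a flat family with semistable special fiber. By
Lemma~\ref{lem:admissible}(a), we get a flat sheaf $\cE$ on $S_\oo$ with admissible
special fiber $\overline E$. The lattice $\cW=W\cap H^0(\cE\otimes\OO_\infty)$
reduces to a pair on $\overline E$. Its determinant is nonzero, so it is the
specialization of the original determinant.

We call this process a \emph{degeneration}. Its \emph{limit} is the minimal model
$E'$ of $\overline E$, with these sections, and its \emph{gain} is
$\Delta=\kappa(E)-\kappa(E')$. Invariants of the limit carry a prime. We have
$a'\le a$. If $\overline E|_M$ is not a semistable vector bundle, then $\Delta\ge1$.
In what follows, $w$ denotes a local equation of $M$.

\begin{lemma}\label{lem:semicont}
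In a degeneration, each of $x$, $y$, and $2x+\rho$ increases by at most $\Delta$.
\end{lemma}

\begin{proof}
Levels do not increase under specialization. They increase by at most $\Delta/2$ in
passing from $\overline E$ to $E'$. This handles $x$ and $y$.

Twist so that $E=E_x$. Let $G\subset E$ be generated by $W$ away from $M$, and by
$s_2$ and $w^\rho(s_1-\chi s_2)$ along $M$. It is an extension of $\OO_{-\rho}$ by
$\OO_S$, so $c_2(G)=0$. Extend it to a reflexive sheaf on $S_\oo$ that equals
$\cW\otimes\OO$ away from $M$. The double dual $\overline G$ of the special fiber has
$c_2\le0$, and it maps to $\overline E^{\vee\vee}$.

For some $i$, the section $s_2'$ of $\overline G(iM)$ has only isolated zeros. Since
$c_2\le0$, it has none. So $\overline G$ has local bases $w^is'_2$ and
$w^{j}(s_1'-\psi s_2')$ along $M$, where $i+j=\rho$ and
$\psi\in H^0(\OO_\infty/\OO_{j-i})$. It follows that $x'\le x+i+\Delta/2$ and
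$x'+\rho'\le x+j+\Delta/2$.
\end{proof}

Put $\lambda=\lfloor p/100\rfloor$. The \emph{length} of a degeneration is
\[
\Delta+|x'-x|+|y'-y|+|\rho'-\rho| ,
\]
and the degeneration is \emph{short} if its length is at most $\lambda$.

\begin{lemma}\label{lem:far}
Consider a short degeneration with $y-x>10\lambda$. Choose $s_1,s_2$ to be a basis of
$\cW$. Their reductions can then serve as $s_1',s_2'$. For $i>\rho+6\lambda$, the
coefficient $c_i$ lies in $\oo$ and reduces to $c_i'$.
\end{lemma}

\begin{proof}
The reduction of $s_2$ has level at most $x+\lambda<y'$ in $E'$, so that level is
$x'$. Its level in $\overline E$ is therefore at least $x-2\lambda$. Suppose that the
largest $i$ with $c_i\notin\oo$ is at least $\rho+3\lambda$. Divide the congruence
$s_1\equiv\chi s_2$ by $c_i$, work modulo $E_{x+i-3\lambda}$, and reduce modulo $t$.
This shows that $s_2'$ has level at most $x-3\lambda$ in $\overline E$, a
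contradiction.

So the sum $\chi^+$ of the terms with $i\ge\rho+3\lambda$ is integral. The reduction
of $s_1-\chi^+s_2$ has level at most $x'+\rho+6\lambda$ in $E'$. Hence $\chi^+$
reduces to $\chi'$ modulo $\OO_{\rho+6\lambda}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Curves with a small pencil}\label{sec:dimension}

This section proves the dimension bound on which everything rests.

\begin{theorem}\label{thm:dimension}
Let $d\le2a$, and let $\Sigma\subset|C_a|$ be an irreducible subvariety over $k$.
Suppose its generic member is geometrically integral and contains a subscheme of
length $d$ that fails to impose independent conditions on $|K_S+C_a|$. Then
\[
\dim\Sigma\le2(d-a)+O(a/\sqrt p)+O_S(1).
\]
\end{theorem}

A \emph{family} will mean a normal projective variety $T$ over $k$, with a minimal
pair over $k(T)$ whose determinant defines a finite morphism from $T$ to some
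$|C_a|$. Each prime divisor of $T$ gives a degeneration, and hence, after a finite
extension of its function field, a family of dimension one less. We prove two
propositions. The first produces degenerations with positive gain. The second shows
that the case $\iota=2$ is hard to reach.

\subsection{Families with constant restriction}

\begin{proposition}\label{prop:rigid}
Let $T$ be a family with $\iota=0$. If no divisor of $T$ has positive gain, then
$\dim T=O(y/\sqrt p+\sqrt p)$.
\end{proposition}

\begin{proof}
Twist so that $E=E_y$. Outside a subset of codimension $2$ in $T$, there is a flat
family $\cE$ of minimal sheaves whose restrictions to $M$ are all S-equivalent. Any
two general $k$-points of $T$ lie on a complete irreducible curve that avoids this
subset. Let $T_0$ be the normalization of such a curve.

We first show that $\cE|_{M\times T_0}$ is a pullback from $M$, after a finite cover
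of $T_0$ and a twist by a line bundle on $T_0$. This is clear if the restrictions are
stable. Otherwise let $L_1,L_2$ be their factors. One of them is effective up to
$\gen$, so $L_2\notin L_1+\gen$ by Theorem~\ref{thm:surface}(b). Then
$\cE|_{M\times T_0}$ is an extension of line bundles $L_j\boxtimes\mu_j$. By the
K\"unneth formula, if $\deg\mu_1>\deg\mu_2$, then $L_2\boxtimes\mu_2$ is a quotient.

In that case, replace $\cE$ by the kernel of $\cE\to L_2\boxtimes\mu_2$. The new
fibers are again minimal of the same charge, and the new factors are
$L_1\boxtimes\mu_1$ and $L_2(-1)\boxtimes\mu_2$. The number
$(4c_2-c_1^2)(\cE)\cdot\cA$ drops by $2(\deg\mu_1-\deg\mu_2)\,M\cdot\cA$. We can
repeat this forever. But that number is nonnegative. Indeed, a general fiber remains
semistable on a general curve $D$ in a large multiple of $\cA$ \cite{MR}. Its tensor
product with a suitable bundle on $D$ then has no cohomology \cite{Fal}. So the
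inverse determinant of cohomology has a nonzero section on $T_0$, and its degree is a
positive multiple of the number in question. Hence $\deg\mu_1=\deg\mu_2$. Over $k$,
the bundle $\mu_1\mu_2^{-1}$ is then torsion. After killing it, the extension class
comes from $M$.

Next suppose that $\cE|_{mM\times T_0}$ is the pullback of a bundle on $mM$ with
restriction $V$ to $M$. Its extensions to $(m+1)M\times T_0$ differ from a pullback
by elements of
\[
\Ext^1(V,V(-m))\ \oplus\ \Hom(V,V(-m))\otimes H^1(T_0,\OO).
\]
In characteristic $p$, a finite cover of $T_0$ kills the second summand. By induction
on $m$, the bundles $E_t|_{mM}$ for general $t\in T(k)$ are all isomorphic to one
bundle $G$.

Take $m=2y+1$, so that $H^0(C_{2y})$ injects into $H^0(C_{2y}|_{mM})$. There each
determinant is the product of a unit of $H^0(\OO_{mM})$ and a wedge of two sections
of $G$. Hence
\[
\dim T\le h^0(\OO_{mM})+2h^0(G)\le\sum_{i=0}^{m-1}\bigl(h^0(N^{-i})+2h^0(V(-i))\bigr).
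\]
Now apply Lemma~\ref{lem:sidon} to $\Theta_V$.
\end{proof}

\subsection{Degenerations of gain 1}

Call an order $a$ \emph{exceptional} if $r+(a+1)N$ is an exceptional determinant.

\begin{proposition}\label{prop:entry}
Consider a short degeneration of gain~$1$ in which the class of $E|_M$ is a $k$-point
outside $\cF$. Suppose that $\iota'=2$ and that $a'$ is not exceptional. Put
$i=\rho'+1$. Then $c_{i+p}\ne0$, $e(i+p)=p$, and $c'_{i+p}=0$.
\end{proposition}

\begin{proof}
We may assume that the residue field is algebraically closed. Twist so that
$E'=E'_{x'}$, and put $V'=E'|_M$. This is a generic point of $\Pi_0$. By
Lemma~\ref{lem:iota} its determinant is $r+(a'+1)N$, which is not exceptional.

\smallskip\noindent\emph{Step 1: a link.} We construct a link to $V'$ from a bundle
$V$ whose class is a $k$-point outside $\cF$. We also construct an integer $m\ge1$ and
a vector bundle $\cE'$ on the formal neighborhood of $M_\oo$ with special fiber $E'$,
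such that the following holds on a cover of $M$ by two affine charts.
\begin{quote}
$(*)$ Modulo $t^{m+1}$, the sheaf $\cE\otimes\OO_\infty$ is obtained from
$\cE'\otimes\OO_\infty$ by multiplying the gluing map by $1+t^m\tilde\nu$. Here
$\tilde\nu$ has a simple pole along $M$, and its polar part represents $\nu$.
\end{quote}

Suppose $\overline E$ is locally free. As the gain is $1$, the bundle
$\overline E|_M$ has a subbundle $A$ of degree~$2$ with quotient $B$, and
$E'=\ker(\overline E\to B)$. Let $m$ be maximal such that $A$ extends to a subbundle
modulo $t^m$. It is finite because the generic fiber is semistable. In adapted frames,
the lower left entry of the gluing matrix of $\cE$ is $wc+t^m\epsilon$, where
$\epsilon$ reduces to a nonzero class in $\Ext^1(A,B)$. Setting $w=0$ and conjugating
by $\operatorname{diag}(1,t^m)$ shows that the extension $V$ with this class is a
semistable limit of $E|_M$. So $V$ is S-equivalent to $E|_M$. Conjugating instead by
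$\operatorname{diag}(1,w)$ turns the entry into $c+t^m\epsilon/w$. Dropping the second
term defines $\cE'$. This is a link of type I satisfying $(*)$.

Otherwise $\overline E$ has colength $1$ in $E'$ at a point $P$. We have $P\in M$,
since the class of $V'$ is not defined over $k$. Let $F$ be the image of $\overline E$
in $V'$. If $E|_M$ is strictly semistable, modify $\cE$ along the flat limit of a
quotient of $E|_M$ of degree~$1$. Since $V'$ is stable, the limit of the kernel
contains the torsion of $\overline E|_M$, and its image in $V'$ is a subbundle of
degree~$0$. The new special fiber is the preimage of this subbundle in $E'$. This
returns us to the previous case, up to a twist, with a class that is still outside
$\cF$.

So assume $E|_M$ is stable. Near $P$, the sheaf $\overline E$ is presented by one
relation among three generators, and hence so is $\cE$. By the Koszul complex, $\cE$
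is the kernel of $(z,w-w_0,t^m)\colon\OO^3\to\OO$, where $z,w$ are local coordinates
and $w_0\in t\oo$. If $t^m\nmid w_0$, the reflexive hull of $\cE|_{M_\oo}$ has special
fiber $V'$, which is impossible. So we may take $w_0=0$. Put
\[
e_1=(w,-z,0),\qquad e_2=(0,t^m/w,-1).
\]
These form a basis of $\cE$ where $w\ne0$, while $e_1$ and $e_2+t^me_1/(zw)$ form a
basis where $z\ne0$. We have $V'=\langle e_1,e_2\rangle$ and
$F=\langle e_1,ze_2\rangle$. The reflexive hull of $\cE|_{M_\oo}$ has special fiber
$V=\langle e_1/z,ze_2\rangle$. This bundle is semistable because $F$ is stable, so it
has the class of $E|_M$. Dropping the term $t^me_1/(zw)$ from the gluing defines
$\cE'$. This is a link of type II satisfying $(*)$.

\smallskip\noindent\emph{Step 2: the obstruction.} By Lemma~\ref{lem:iota},
$\chi'\ne0$, so $y'-x'\ge p$ and Lemma~\ref{lem:far} applies. Thus
$\chi^+=\sum_{j\ge i+p}c_j\phi_j$ has coefficients in $\oo$. Each of its nonzero terms
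has $j-e(j)\le\rho<i+\lambda$. The numbers $j-e(j)$ are distinct and congruent to $0$
or $-1$ modulo $p$, and the value $i-1$ belongs to $j=i$. Since $p^2\nmid i$, the value
$i$ can only belong to $j=i+p$ with $e(j)=p$. If that term occurs, we are done, because
Lemma~\ref{lem:functions} then forces $c'_{i+p}=0$. Suppose it does not. Then $\chi^+$
is defined modulo $\OO_{i-p}$.

On each chart put $u=(s_1-\chi^+s_2)/\varphi_\alpha^{i/p}$. Regard $u$ and $s_2$ as
local sections of $\cE'\otimes\OO_\infty$. Their poles have order less than $p/2$.
Modulo $w^3$, the sections $u$ glue as those of $s_2$ do, up to a factor
$1+\tilde v$, where $\tilde v\in\OO_{-1}$ represents a nonzero multiple of $v$.

We have $H^0(V'(j))=0$ for $0<j<p$. So $u$ and $s_2$ have no pole modulo $t^m$. Since
$h^0(V')=1$, we get $u\equiv cs_2$ modulo $(w,t^m)$ for some $c\in\oo$. This $c$ is a
unit, as it reduces to $c_i'$. Modulo $t^{m+1}$, property $(*)$ shows in the same way
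that the poles are at most simple, with polar parts divisible by $t^m$. The polar part
of $u-cs_2$ then glues to a section of $V'(1)$, so it vanishes.

Therefore, modulo $t^{m+1}$, both $s_2$ and $(u-cs_2)/w$ have at most simple poles,
with polar parts divisible by $t^m$. Modulo $(t,w)$ they define the map
$\Phi\colon\cU\to V'$. Take polar parts in their gluing relation and divide by $t^m$.
The result expresses $\nu\Phi$ as a coboundary. This contradicts
Proposition~\ref{prop:link}.
\end{proof}

\subsection{The descent}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $C$ be the generic member and $Z\subset C$ the given subscheme. By Serre duality
there is a nonsplit extension
\[
0\to\OO_S\to E\to\mathcal I_Z(C)\to0 .
\]
Since $H^1(\OO_S)=0$, the equation of $C$ lifts to $E$. Together with the section
coming from $\OO_S$, it spans a space $W$ with determinant $C$.

We claim that $E$ is admissible. If not, parity gives a torsion-free quotient $Q$ of
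rank~$1$ with degree at most $0$ on $M$. By Corollary~\ref{cor:nopencil}, the image of
$W$ in $H^0(Q)$ has dimension~$1$. So the determinant is the product of a section of
$Q$ and a section of the kernel. As $C$ is integral, the first is a unit and the second
vanishes along $C$. The section coming from $\OO_S$ has isolated zeros, so it is not in
the kernel. It therefore generates $Q$ and the extension splits, a contradiction.

Passing to the minimal model gives a family of dimension $\dim\Sigma$, with charge at
most $d-a$ and $y\le O(a)+O_S(1)$. We now apply the following moves for as long as the
dimension is positive.
\begin{enumerate}
\item[(A)] If the order is exceptional, degenerate at a divisor along which the order
  drops. One exists because the order drops on a hyperplane.
\item[(B)] Otherwise, restrict to a component of a general fiber of the moduli map
  $T\dashrightarrow\PP^3$ over a $k$-point. This lowers the dimension by $\iota$. It
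  preserves $\kappa,x,y,\rho$, the order, and the set of nonzero $c_i$. If
  $\iota\ge1$, choose the $k$-point outside $\cF$. Then degenerate at a divisor of
  positive gain. If there is none, stop.
\end{enumerate}
The gains sum to at most $d-a+O_S(1)$, by Lemma~\ref{lem:admissible}(b). By
Lemma~\ref{lem:semicont} and \eqref{eq:range}, the lengths of all the degenerations
then sum to $O(a)+O_S(1)$, and $y$ stays within a bound of the same form. Call a
quantity \emph{negligible} if it is $O(a/\sqrt p)+O_S(1)$. The final dimension is
negligible by Proposition~\ref{prop:rigid}. The number of moves (A) is negligible,
because the order never increases and only $O(\sqrt p)$ residues are exceptional.

A move (B) lowers the dimension by $\iota+1$. Whenever $\iota=2$, charge one unit of
this to the preceding move. A move (A) is then charged at most $2$, and a move (B) at
most $3$. The charge to a move (B) is at most twice its gain unless
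\[
\Delta=1,\qquad\iota\ge1,\qquad\iota'=2 .
\]
It remains to show that the number of such moves is negligible. Those that are not
short are negligible in number, and so are those that lead to an exceptional order.

Proposition~\ref{prop:entry} applies to the others. Consider two consecutive ones, and
suppose that the degenerations after the first, up to and including the second, have
total length at most $\lambda$. The two then have the same value of $i$, since $i$ is a
multiple of $p$. The coefficient $c_{i+p}$ is zero after the first. By
Lemma~\ref{lem:far} it stays zero, yet it must be nonzero before the second. So the
total length between any two exceeds $\lambda$, and there are only $O(a/p)+O_S(1)$ of
them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counting curves over the prime field}\label{sec:count}

To finish, we show that many $\FF_p$-members of $|C_a|$ are almost smooth, and that
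few of them have a small pencil. Assume that $p\nmid a$ and that the divisors in $|r|$
and $|r+aN|$ are disjoint. By Lemma~\ref{lem:sidon}, this holds for most residues of
$a$ modulo $p$. Write $\delta(C)$ for the difference between the arithmetic and
geometric genera of an integral curve $C$.

\begin{lemma}\label{lem:delta}
For large $a$, at least $p^a/2$ members of $|C_a|(\FF_p)$ are geometrically integral
with $\delta(C)\le30a/p$.
\end{lemma}

\begin{proof}
Let $\varrho$ and $w$ be the sections defining $R$ and $M$. The members that do not
contain $M$ form an affine space with $p^a$ points. Partition it into lines
$\{F+c\varrho w^a:c\in\FF_p\}$. By parity, such a member is geometrically integral
unless it contains a curve disjoint from $M$. There are at most $3$ such curves, and
each lies in at most one member of a given line.

To a line we attach the section
\[
\omega=\varrho F\dlog\bigl(F/\varrho w^a\bigr)
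=\varrho\,dF-F\,d\varrho-a\varrho F\,dw/w
\]
of $\Omega^1_S(\log M)\otimes\OO(C_a+R)$, which does not depend on the choice of $F$ on
the line. It has no zero on $M$, because $p\nmid a$ and the divisors of $F|_M$ and
$\varrho|_M$ are reduced and disjoint. This bundle has $c_2=10a+O(1)$. Let $D$ be the
divisor along which $\omega$ vanishes. The residual zero scheme has length
$10a+O(1)-D\cdot(K_S+4R)+D^2$. By Corollary~\ref{cor:nopencil}, this is at most
$10a+O_S(1)$, and $D\cdot C_a=D\cdot R=O_S(\sqrt a)$.

On an integral member $C$ of the line, the coefficients of $\omega$ lie in the Jacobian
ideal at each singular point. Hence they lie in the conductor, which has colength
$\delta(C)$. No point is singular on two members, since such a point would lie off $M$
and be singular on $R$. So the sum of $\delta(C)$ over the integral members of the line
is at most $10a+O_S(\sqrt a)$, and the lemma follows.
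\end{proof}

For a finite subscheme $Y\subset S$ and an integer $d$, consider the integral curves
$C\in|C_a|$ that contain $Y$ and have $d$ distinct smooth points outside $Y$ imposing
dependent conditions on $H^0(\mathcal I_Y(K_S+C_a))$. Let $\Sigma(Y,d)$ be the closure
of this set.

\begin{lemma}\label{lem:degree}
For $d\le2a$, the degrees of the irreducible components of $\Sigma(Y,d)$ sum to at most
$e^{O(a)}$.
\end{lemma}

\begin{proof}
Let $\mathbf P\to S^d$ be the bundle of lines in
$\bigoplus_i\mathrm{pr}_i^*\OO(-K_S-C_a)$. On $|\mathcal I_Y(C_a)|\times\mathbf P$
consider the hyperplane class $h$, the tautological class $\zeta$, and the classes
$\gamma_i=\mathrm{pr}_i^*C_a$ and $\gamma=\sum\gamma_i$. All of them are nef. The
conditions that the points lie on $C$ and satisfy the given linear relation are $d$
equations of classes $h+\gamma_i$ and at most $3a+2$ equations of class $\zeta$. The
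configurations defining $\Sigma(Y,d)$ form an open subset of their zero locus.

Each component $\Sigma$ of $\Sigma(Y,d)$ is dominated by a component $I$ of this open
set. Let $b=\dim\Sigma$. Suppose that the fiber of $I$ over a general $C\in\Sigma$ has
dimension $f+f'$, and that its image in $C^d$ has dimension $f$. On the $d$th power of
the normalization of $C$, the class $\gamma$ is numerically $4a-2$ times the pullback
of an ample class on the symmetric power. Summing over the distinct translates $I'$ of
$I$ under the symmetric group, we get
\[
\sum_{I'}h^b\gamma^f\zeta^{f'}\cdot I'\ge d!\,(4a-2)^f\deg\Sigma .
\]

Now intersect with the equations one at a time, keeping unchanged any component on
which the next equation vanishes. Since all classes are nef, the sum of
$h^b\gamma^f\zeta^{f'}\cdot I'$ over all components $I'$ of dimension $b+f+f'$ is at
most the sum, over subsets of the equations, of $h^b\gamma^f\zeta^{f'}$ times the
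product of their classes. A power of $\zeta$ pushes forward to a complete symmetric
polynomial in the classes $\mathrm{pr}_i^*(K_S+C_a)$, with at most $8^d$ terms. After
expanding we have at most $2^{3a+2}\,3^d\,8^d\,d^f$ monomials. Each has degree at most
$(8a)^d$, because $(K_S+C_a)^2\le8a$. As $d\le4a-2$ and $(8a)^d/d!\le e^{8a}$, the
lemma follows on summing over $b$, $f$, and $f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $c$ we may assume that $p$ is large. Put $\eta=c_1/\log p$, where $c_1$ is
a large absolute constant. Let $C$ be one of the curves of Lemma~\ref{lem:delta}, and
let $Y$ be its conductor subscheme. Suppose that the normalization of $C$ has geometric
gonality $d\le(3/2-\eta)a$. A map of minimal degree is separable, so its general fiber
consists of $d$ distinct smooth points of $C$. These impose dependent conditions on
the regular differentials of the normalization, and hence, by adjunction, on
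$H^0(\mathcal I_Y(K_S+C_a))$. Thus $C\in\Sigma(Y,d)$.

Apply Theorem~\ref{thm:dimension} to the union of $Y$ and the $d$ points. Since $Y$ has
length at most $30a/p$, we get
\[
\dim\Sigma(Y,d)\le(1-2\eta)a+O(a/\sqrt p)+O_S(1).
\]
A projective variety of dimension $b$ and degree $m$ contains at most $2mp^b$ points
over $\FF_p$. The number of possible $Y$ is $O_S(p^{90a/p})$, because the generating
series $\prod_{i\ge1}Z_S(p^{i-1}T^i)$ for rational subschemes by length \cite{Gott}
converges at $T=p^{-3}$. Here $Z_S$ is the zeta function of $S$. By
Lemma~\ref{lem:degree}, the number of curves $C$ as above is at most
\[
e^{O(a)}\,p^{(1-2\eta)a+O(a/\sqrt p)+O_S(1)} .
\]
If $c_1$ is large enough, this is less than $p^a/2$ for all large $a$.

So some member of $|C_a|(\FF_p)$ is geometrically integral, and its normalization has
genus at most $3a$ and geometric gonality greater than $(3/2-\eta)a$. Given a large
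$g$, choose $a$ in an allowed residue class with $g/3-p\le a\le g/3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
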